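# A short proof of the all-order Bogoliubov expansion for the regularized Nelson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falconi, Leopold, Mitrouskas and Petrat proved that the mean-field dynamics of the regularized Nelson model has a norm expansion to every order in $N^{-1/2}$. We give a short, self-contained proof. In the frame that moves with the one-body mean-field propagator, the condensate is at rest, the excitation space is fixed, and the kinetic energy disappears. What remains is a band matrix in the number of excitations, which can be treated by elementary means. The proof needs only $L^2$ classical data and finitely many moments of the number operator.

## 1. Introduction

**Previous results.** The theorem in question is Theorem 2.5 of Falconi, Leopold, Mitrouskas and Petrat [1]. It approximates the wave function of $N$ bosons coupled to a quantized field with error $Ce^{Ct}N^{-(r+1)/2}$, for any $r$. It assumes classical data in $H^2\times L^2_1$ and bounds on all moments of the number of excitations. Theorem 2.1 of [1] treats $r=0$ under a weaker moment assumption, and Theorem 2.6 is the version for the propagator.

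The method of [1] is that of Boßmann, Petrat, Pickl and Soffer [2]; see the review [3]. Later work treats more singular couplings at leading order [4, 5]. All-order expansions for coherent states go back to Ginibre and Velo [11] and were recently obtained for self-interacting fields [6]. To our knowledge, [1] contains the only previous proof of the theorem considered here.

**What is new.** We prove all three theorems of [1], with the same approximating vectors and weaker hypotheses. The main simplification is to remove the one-body mean-field evolution *before* introducing excitations. The exact generator is then the centred sum
$$
N^{-1/2}\sum_{j=1}^N\big(\widehat\Phi(x_j)-\langle\varphi_t,\widehat\Phi\varphi_t\rangle\big),
$$
up to a conjugation that preserves particle numbers. Here $\widehat\Phi$ is the quantum field and $\varphi_t$ is the condensate. This removes or shortens each stage of the earlier proof.

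| Step in [1] | Here |
|---|---|
| $H^2\times L^2_1$ theory of the classical equations (Lemma 1.1, from [9]) | Picard iteration in $L^2$ |
| Differentiation of the excitation map and conjugation of the full Hamiltonian (Appendix A, using [7, 8]) | The map is constant and is applied to one centred sum |
| Bogoliubov dynamics from a theorem on time-dependent forms [8, Theorem 8], bounds on time derivatives of its kernels, and a separate argument for moments (Theorem 4.1) | One lemma on band matrices gives existence and moments together |
| Invariance of the moving excitation space (Theorem 4.1(ii)) | The space does not move |
| Remainder estimates by cases, moment bounds for iterated integrals, and a Gronwall estimate for a truncated norm of the error (Section 5) | One Taylor bound, one weighted norm for all corrections, and unitarity |

The proof of the main theorem occupies Sections 3–5 and uses no lemma from [1]. Its inputs are textbook facts: the elementary properties of field and Weyl operators, the Kato–Rellich theorem, and the Dyson series. The last of these gives a unitary propagator for every strongly continuous family of bounded self-adjoint operators [16, Theorem X.69].

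**Credit.** The excitation map and its substitution rule are due to Lewin, Nam, Serfaty and Solovej [7], in the tradition of Holstein and Primakoff [15]. The Weyl conjugation and the use of an interaction picture go back to Hepp [10] and Ginibre and Velo [11]. Comparison with the one-body mean-field evolution also underlies Pickl's counting method [14]. Commutator estimates for moments are standard [11–13]. The hierarchy of corrections and the algebraic identity for its residual are those of [1, 2].

## 2. Setting and statement

Let $\mathfrak h=L^2(\mathbb R^3)$ and let $\mathcal F$ be its bosonic Fock space. On $\mathcal F\otimes\mathcal F$, the first factor describes the particles, with operators $b,b^*,\mathcal N_b$. The second describes the field, with operators $a,a^*,\mathcal N_a$. Put
$$
\mathcal N=\mathcal N_a+\mathcal N_b,\qquad \|\chi\|_\sigma=\|(\mathcal N+1)^\sigma\chi\|,\qquad \varepsilon=N^{-1/2},
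$$
$$
Q(f)=a^*(f)+a(f),\qquad W(f)=e^{a^*(f)-a(f)}.
$$
The eigenspaces of $\mathcal N$ are called *sectors*. A vector is *finite* if it has components in only finitely many sectors.

**The model.** Let $\omega(p)=\sqrt{p^2+m_0^2}$ with $m_0\ge0$. Let $\eta$ be real and even, with $\eta,\omega^{-1/2}\eta\in\mathfrak h$. Set $\kappa=\|\eta\|$ and $G_x(p)=\eta(p)e^{-2\pi ip\cdot x}$, so that $\widehat\Phi(x)=Q(G_x)$. On $\mathcal H_N=\mathfrak h^{\otimes_sN}\otimes\mathcal F$, the Nelson Hamiltonian is
$$
H_N=L+H_I,\qquad L=d\Gamma_b(-\Delta)+d\Gamma_a(\omega),\qquad H_I=\varepsilon\sum_{j=1}^NQ(G_{x_j}).
$$
It is self-adjoint on $D(L)$ by the Kato–Rellich theorem.

**The classical equations.** Fix $\varphi_0,\alpha_0\in\mathfrak h$ with $\|\varphi_0\|=1$. The Schrödinger–Klein–Gordon equations are
$$
i\dot\varphi_t=h_t\varphi_t,\qquad i\dot\alpha_t=\omega\alpha_t+\gamma_t,\qquad h_t=-\Delta+\Phi_t-\mu_t,
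$$
where
$$
\Phi_t(x)=2\operatorname{Re}\langle G_x,\alpha_t\rangle,\qquad
\gamma_t=\int|\varphi_t(x)|^2G_x\,dx,\qquad
\mu_t=\tfrac12\langle\varphi_t,\Phi_t\varphi_t\rangle=\operatorname{Re}\langle\alpha_t,\gamma_t\rangle .
$$
Since $\|G_x\|=\kappa$, the nonlinear terms are bounded real-multilinear maps on $\mathfrak h\times\mathfrak h$. Picard iteration gives a unique mild solution, for which $e^{-it\Delta}\varphi_t$ and $e^{it\omega}\alpha_t$ are $C^1$. It is global, because $\|\varphi_t\|=1$ and $\|\alpha_t\|\le\|\alpha_0\|+\kappa|t|$.

Let $u_t$ be the unitary evolution generated by $h_t$, with $u_0=1$. Explicitly, $e^{-it\Delta}u_t$ is the Dyson series of the bounded family $e^{-it\Delta}(\Phi_t-\mu_t)e^{it\Delta}$. Then $\varphi_t=u_t\varphi_0$. Put
$$
R_t=\Gamma(u_t)\otimes\Gamma(e^{-it\omega}),\qquad W_t=W(\sqrt N\alpha_t).
$$
Thus $R_t$ is the evolution generated by $L_t=d\Gamma_b(h_t)+d\Gamma_a(\omega)$. It commutes with $\mathcal N_a$ and $\mathcal N_b$.

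**Excitations.** Let $q_t=1-|\varphi_t\rangle\langle\varphi_t|$ and $\mathcal G_t=\mathcal F(q_t\mathfrak h)\otimes\mathcal F$. Write $\chi^{(k)}$ for the component of $\chi$ with $\mathcal N_b=k$. Define $J_t:\mathcal G_t\to\mathcal H_N$ by
$$
J_t\chi=\sum_{k=0}^N\varphi_t^{\otimes(N-k)}\otimes_s\chi^{(k)}
:=\sum_{k=0}^N\frac{b^*(\varphi_t)^{N-k}}{\sqrt{(N-k)!}}\,\chi^{(k)}.
$$
The summands are orthogonal and have norms $\|\chi^{(k)}\|$, so $J_t$ is a contraction. Because $\varphi_t=u_t\varphi_0$,
$$
R_t\mathcal G_0=\mathcal G_t,\qquad J_tR_t=R_tJ_0. \tag{1}
$$

The centred field $F_t=Q(G_x-\gamma_t)$ acts on $L^2(\mathbb R^3_x;\mathcal F)$. Its mean in the particle state $\varphi_t$ is zero. Define
$$
K_t=\int\varphi_t(x)\,b^*(x)\,Q(G_x-\gamma_t)\,dx,\qquad D_t=d\Gamma_b(q_tF_tq_t).
$$
By the centring, $K_t$ creates only particles orthogonal to $\varphi_t$. Hence $K_t$, $K_t^*$ and $D_t$ preserve the finite vectors of $\mathcal G_t$.

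Let $\rho(y)=\sqrt{(1-y^2)_+}$, with Taylor coefficients $c_m$ at $0$. Set
$$
\begin{aligned}
V(t)&=\big(K_t\,\rho(\varepsilon\mathcal N_b^{1/2})+\mathrm{h.c.}\big)+\varepsilon D_t,\\
V_m(t)&=\big(K_t\,c_m\mathcal N_b^{m/2}+\mathrm{h.c.}\big)+\delta_{m1}D_t\qquad(m\ge0).
\end{aligned}\tag{2}
$$
These are the operators of [1]. The kernel called $K(t,p,x)$ there is $(G_x(p)-\gamma_t(p))\varphi_t(x)$. Thus on $\mathcal G_t$ the excitation Hamiltonian of [1] is $L_t+V(t)$, the Bogoliubov Hamiltonian is $L_t+V_0(t)$, and the higher coefficients are $V_m(t)$, $m\geq1$.

In the moving frame, (2) becomes
$$
A(t)=R_t^*V(t)R_t,\qquad A_m(t)=R_t^*V_m(t)R_t .
$$
These operators act in the fixed space $\mathcal G_0$. Lemma 2 constructs the propagator $\mathcal U_0$ of $A_0$. The Bogoliubov propagator is
$$
U_0(t,s)=R_t\,\mathcal U_0(t,s)R_s^*:\mathcal G_s\to\mathcal G_t .
$$
The appendix checks that this agrees with the definition by weak solutions in [1].

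Given $\chi_0(0),\dots,\chi_r(0)\in\mathcal G_0$, define recursively
$$
\chi_\ell(t)=U_0(t,0)\chi_\ell(0)-i\sum_{m=1}^{\ell}\int_0^tU_0(t,\tau)V_m(\tau)\chi_{\ell-m}(\tau)\,d\tau. \tag{3}
$$
The explicit formula for $\chi_\ell$ in [1] is the iteration of (3). The approximate wave function is
$$
\Psi_N^{(r)}(t)=W_tJ_t\sum_{\ell=0}^r\varepsilon^\ell\chi_\ell(t).
$$

**Theorem 1.** *Let $r\in\mathbb N_0$ and $\sigma_\ell=\frac32(r+1-\ell)$. Suppose that*
$$
\mathcal M_0:=\sum_{\ell=0}^r\|\chi_\ell(0)\|_{\sigma_\ell}<\infty .
$$
*Then (3) is well defined. For all $N\ge1$, $t\in\mathbb R$ and $\Psi\in\mathcal H_N$,*
$$
\big\|e^{-itH_N}\Psi-\Psi_N^{(r)}(t)\big\|
\le\big\|\Psi-\Psi_N^{(r)}(0)\big\|
+\mathcal M_0\big(e^{C_r\kappa|t|}-1\big)N^{-(r+1)/2},
$$
*where $C_r$ depends only on $r$.*

The vectors $\chi_\ell(0)$ may depend on $N$. The hypotheses of [1, Theorem 2.5] bound $\mathcal M_0$ uniformly in $N$ and make the initial error $O(N^{-(r+1)/2})$, so that theorem follows. For $r=0$, our condition is $\|\chi_0(0)\|_{3/2}<\infty$, which gives [1, Theorem 2.1].

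## 3. The exact dynamics in the moving frame

Consider the strongly continuous family of contractions
$$
Y(t)=e^{itH_N}W_tJ_tR_t:\mathcal G_0\to\mathcal H_N .
$$

**Lemma 1.** *For every finite $\zeta\in\mathcal G_0$,*
$$
\partial_tY(t)\zeta=iY(t)A(t)\zeta. \tag{4}
$$

*Proof.* Let $S_t=\varepsilon\sum_{j=1}^NQ(G_{x_j}-\gamma_t)=H_I-\sqrt N\,Q(\gamma_t)$. By (1), $Y(t)=e^{itH_N}W_tR_tJ_0$. It therefore suffices to prove two identities on finite vectors:
$$
\partial_t\,e^{itH_N}W_tR_t\psi=i\,e^{itH_N}W_tS_tR_t\psi\qquad(\psi\in\mathcal H_N), \tag{5}
$$
$$
S_tJ_t\chi=J_tV(t)\chi\qquad(\chi\in\mathcal G_t). \tag{6}
$$

*Proof of (5).* The Weyl relation $W(f+g)=e^{i\operatorname{Im}\langle f,g\rangle}W(f)W(g)$ gives, on finite vectors and for a $C^1$ curve $f_t$,
$$
\begin{aligned}
Q(g)W(f)&=W(f)\big(Q(g)+2\operatorname{Re}\langle g,f\rangle\big),\\
i\partial_tW(f_t)&=W(f_t)\big(Q(i\dot f_t)+\operatorname{Re}\langle f_t,i\dot f_t\rangle\big).
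\end{aligned}
$$
Hence the vector
$$
z(t)=e^{itL}W_tR_t\psi=\big[(e^{-it\Delta}u_t)^{\otimes N}\otimes W(\sqrt Ne^{it\omega}\alpha_t)\big]\psi
$$
is differentiable, and
$$
\begin{aligned}
i\dot z&=e^{itL}W_t\Big(\sum_{j=1}^N\big(\Phi_t(x_j)-\mu_t\big)+\sqrt N\,Q(\gamma_t)+N\mu_t\Big)R_t\psi\\
&=e^{itL}\big(H_IW_t-W_tS_t\big)R_t\psi .
\end{aligned}
$$
For $\Theta\in D(L)$, the vector $y(t)=e^{itL}e^{-itH_N}\Theta$ satisfies $i\dot y=e^{itL}H_Ie^{-itH_N}\Theta$.

The operator $H_I$ is a direct integral of self-adjoint field operators. Its domain contains both $D(L)$ and $W_tR_t\psi$. The two terms containing $H_I$ therefore cancel in $\partial_t\langle y,z\rangle$, leaving
$$
\partial_t\langle\Theta,e^{itH_N}W_tR_t\psi\rangle=i\langle\Theta,e^{itH_N}W_tS_tR_t\psi\rangle .
$$
The right side of (5) is continuous in $t$. Integration and the density of $D(L)$ give (5).

*Proof of (6).* We drop the index $t$ and first consider the particles alone. Let $w$ be a bounded function with $\langle\varphi,w\varphi\rangle=0$. As an operator, $w=|w\varphi\rangle\langle\varphi|+|\varphi\rangle\langle\bar w\varphi|+qwq$. Thus
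$$
d\Gamma(w)=b^*(w\varphi)b(\varphi)+b^*(\varphi)b(\bar w\varphi)+d\Gamma(qwq).
$$
In $J\chi^{(k)}$ the mode $\varphi$ is occupied exactly $N-k$ times. So $b(\varphi)$ and $b^*(\varphi)$ produce the factors $\sqrt{N-k}$ and $\sqrt{N-k+1}$. The other operators involve only modes orthogonal to $\varphi$. Therefore
$$
d\Gamma(w)J=J\Big(b^*(w\varphi)\sqrt{(N-\mathcal N_b)_+}+\sqrt{(N-\mathcal N_b)_+}\;b(\bar w\varphi)+d\Gamma(qwq)\Big),
$$
where both sides vanish on components with $k>N$.

Multiply by $\varepsilon$ and take $w(x)=\langle e',Q(G_x-\gamma)e\rangle$, with finite field vectors $e,e'$. The result is (6), tested between $e'$ and $e$. Both sides of (6) are bounded on each sector, so (6) follows. ∎

## 4. Band matrices

Let $\mathcal K=\bigoplus_{n\ge0}\mathcal K_n$ be any graded Hilbert space, with sector projections $P_n$ and $\mathcal N=\sum_nnP_n$. For $\sigma\ge0$, let $\mathcal D^\sigma$ be the domain of $\mathcal N^\sigma$ with the norm $\|\cdot\|_\sigma$.

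We say that a family $B(t)$ of operators on finite vectors has *order $\nu\geq0$ with constant $\beta$* if it changes $\mathcal N$ by at most $2$, each $B(t)P_n$ is strongly continuous in $t$, and
$$
\|B(t)P_n\|\le\beta(n+1)^\nu .
$$
Such an operator is a sum of five block diagonals, so
$$
\|B(t)\xi\|_\sigma\le5\cdot3^\sigma\beta\,\|\xi\|_{\sigma+\nu}. \tag{7}
$$
In particular, $B(t)$ extends to a strongly continuous family of maps $\mathcal D^{\sigma+\nu}\to\mathcal D^\sigma$.

**Lemma 2.** *Let $B(t)$ be symmetric and of order $1$ with constant $\beta$. There is a unitary propagator $\mathcal U(t,s)$ on $\mathcal K$, jointly strongly continuous on every $\mathcal D^\sigma$, such that*
$$
\|\mathcal U(t,s)\xi\|_\sigma\le e^{C_\sigma\beta|t-s|}\|\xi\|_\sigma. \tag{8}
$$
*For $\xi\in\mathcal D^{\sigma+1}$, it satisfies $i\partial_t\mathcal U(t,s)\xi=B(t)\mathcal U(t,s)\xi$ in $\mathcal D^\sigma$.*

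*Proof.* Let $\Pi_M=\sum_{n\le M}P_n$ and $B_M=\Pi_MB\Pi_M$. This family is bounded and self-adjoint. It has a unitary propagator $\mathcal U^M$, which is the identity on the sectors $n>M$.

Put $\Lambda=\mathcal N+1$. Conjugation by $\Lambda^\sigma$ multiplies the block $P_{n'}B_MP_n$ by $\big(\frac{n'+1}{n+1}\big)^\sigma$. For $|n'-n|\le2$, this factor is $1+O_\sigma\big(\frac1{n+1}\big)$. Hence
$$
\|\Lambda^\sigma B_M\Lambda^{-\sigma}-B_M\|\le C_\sigma\beta .
$$
Since $B_M$ is self-adjoint, differentiating $\|\Lambda^\sigma\mathcal U^M(t,s)\xi\|^2$ gives (8) for $\mathcal U^M$, uniformly in $M$.

For $M'\ge M\geq1$, both $B_{M'}-B_M$ and $B-B_M$ vanish on the sectors $n\le M-2$. They therefore have order $2$ with constant $2\beta/M$. By (7) and the bound just proved,
$$
(\mathcal U^{M'}-\mathcal U^M)(t,s)\xi=-i\int_s^t\mathcal U^{M'}(t,\tau)\,(B_{M'}-B_M)(\tau)\,\mathcal U^M(\tau,s)\xi\,d\tau
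$$
has $\mathcal D^\sigma$-norm $O(M^{-1})\|\xi\|_{\sigma+2}$, locally uniformly in $(t,s)$.

By density and the uniform bound, $\mathcal U^M$ converges strongly on every $\mathcal D^\sigma$, locally uniformly in $(t,s)$. Isometry and the composition law pass to the limit, which is therefore unitary. Continuity, the bound (8), and the integrated differential equation also pass to the limit. ∎

## 5. Proof of Theorem 1

**Step 1: orders.** Let $\chi$ have $k$ particles and $j$ field quanta. With $F_t$ acting on the first particle and the field,
$$
K_t\chi=\sqrt{k+1}\,\operatorname{Sym}F_t(\varphi_t\otimes\chi),\qquad
K_t^*\chi=\sqrt k\int\overline{\varphi_t(x)}\,(F_t\chi)(x,\cdot)\,dx .
$$
On such vectors $D_t$ is a sum of $k$ copies of $q_tF_tq_t$. Since $\|G_x-\gamma_t\|\le2\kappa$, the norm of $F_t$ on $j$ field quanta is at most $4\kappa\sqrt{j+1}$. For each of the three operators, different values of $k$ give orthogonal images. Thus $K_t$ and $K_t^*$ have order $1$, and $D_t$ has order $3/2$, all with constant $4\kappa$. Conjugation by $R_t$ does not change this.

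For $m\ge1$, define the rescaled remainder
$$
E_m=\varepsilon^{-m}\Big(A-\sum_{j<m}\varepsilon^jA_j\Big).
$$
The function $\rho$ is bounded and is smooth near $0$, so
$$
\Big|\rho(y)-\sum_{j<m}c_jy^j\Big|\le C_my^m\qquad\text{for all }y\ge0 .
$$
By (2), $E_m$ thus has the same form as $A_m$, with $c_m\mathcal N_b^{m/2}$ replaced by a function of $\mathcal N_b$ bounded in modulus by $C_m\mathcal N_b^{m/2}$.

Consequently $A_m$ and $E_m$ have order $1+m/2$, with a constant $O_m(\kappa)$ independent of $N$. In particular, Lemma 2 applies to $A_0$ on $\mathcal G_0$ and defines $\mathcal U_0$. For $m\ge1$ we have $1+m/2\le3m/2=\sigma_\ell-\sigma_{\ell+m}$. Hence (7) gives
$$
\|A_m\xi\|_{\sigma_{\ell+m}}+\|E_m\xi\|_{\sigma_{\ell+m}}\le C'_r\kappa\,\|\xi\|_{\sigma_\ell}
\qquad(m\ge1,\ \ell+m\le r+1). \tag{9}
$$

**Step 2: one norm for all corrections.** Put $\xi_\ell(t)=R_t^*\chi_\ell(t)$. The recursion (3) reads
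$$
\xi_\ell(t)=\mathcal U_0(t,0)\xi_\ell(0)-i\sum_{m=1}^\ell\int_0^t\mathcal U_0(t,\tau)A_m(\tau)\xi_{\ell-m}(\tau)\,d\tau .
$$
By (9), Lemma 2 and induction, $\xi_\ell$ is well defined and continuous in $\mathcal D^{\sigma_\ell}$. Since $\sigma_\ell\ge3/2$ for $\ell\leq r$, it is $C^1$ in $\mathcal G_0$, and
$$
i\dot\xi_\ell=\sum_{m=0}^\ell A_m\xi_{\ell-m}. \tag{10}
$$

Take $t\ge0$; negative times are treated in the same way. Let $\mathcal M(t)=\sum_{\ell=0}^r\|\xi_\ell(t)\|_{\sigma_\ell}$, and let $\lambda=C_r\kappa/2$ with $C_r$ sufficiently large. Then (8) and (9) give
$$
\mathcal M(t)\le e^{\lambda t}\mathcal M_0+\lambda\int_0^te^{\lambda(t-\tau)}\mathcal M(\tau)\,d\tau .
$$
By Gronwall's inequality, $\mathcal M(t)\le e^{2\lambda t}\mathcal M_0$.

**Step 3: the residual.** Let $\theta=\sum_{\ell=0}^r\varepsilon^\ell\xi_\ell$. By (10),
$$
A\theta-i\dot\theta
=\sum_{\ell=0}^r\varepsilon^\ell\Big(A-\sum_{m\le r-\ell}\varepsilon^mA_m\Big)\xi_\ell
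=\varepsilon^{r+1}\sum_{\ell=0}^rE_{r+1-\ell}\,\xi_\ell .
$$
By (9) and $\sigma_{r+1}=0$, this vector has norm at most $\varepsilon^{r+1}\lambda\mathcal M(t)$.

The family $A=A_0+\varepsilon E_1$ has order $3/2$. By density, the integrated form of (4), and hence (4) itself, extends to all $\zeta\in\mathcal D^{3/2}$. The product rule now gives
$$
\partial_t(Y\theta)=iY(A\theta-i\dot\theta).
$$
As $Y$ is a contraction,
$$
\|Y(t)\theta(t)-Y(0)\theta(0)\|
\le\varepsilon^{r+1}\lambda\int_0^t\mathcal M(\tau)\,d\tau
\le\varepsilon^{r+1}\mathcal M_0\big(e^{2\lambda t}-1\big). \tag{11}
$$
Finally, $Y(t)\theta(t)=e^{itH_N}\Psi_N^{(r)}(t)$. The theorem follows from (11), the unitarity of $e^{itH_N}$, and the triangle inequality. ∎

## 6. The propagator version

Let $U(t,s):\mathcal G_s\to\mathcal G_t$ be the propagator of $L_t+V(t)$, whose existence is shown below. Let $U_\ell(t,s)\chi$ be the vector $\chi_\ell(t)$ obtained from (3), started at time $s$ with data $(\chi,0,\dots,0)$. The following statement contains [1, Theorem 2.6].

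**Theorem 2.** *For $\chi\in\mathcal G_s$ with $\|\chi\|_{3(r+1)/2}<\infty$,*
$$
\Big\|U(t,s)\chi-\sum_{\ell=0}^rN^{-\ell/2}U_\ell(t,s)\chi\Big\|
\le\big(e^{C_r\kappa|t-s|}-1\big)N^{-(r+1)/2}\|\chi\|_{3(r+1)/2}.
$$

*Proof.* Since $\rho(y)=0$ for $y\ge1$, the subspace $\{\mathcal N_b\le N\}$ and the subspaces $\{\mathcal N_b=k\}$, $k>N$, reduce $A(t)$. On each of them $\mathcal N_b$ is bounded, so $A$ has order $1$ there by Step 1. Let $\mathcal U$ be the direct sum of the propagators given by Lemma 2, and set $U(t,s)=R_t\,\mathcal U(t,s)R_s^*$.

A finite vector has components in only finitely many of these subspaces. Hence $Y(t)=\mathcal U(s,t)$ is a strongly continuous family of contractions satisfying (4). These are the only properties of $Y$ used to prove (11). With initial time $s$, inequality (11) is the claim. ∎

## Appendix. Agreement with the definition by weak solutions

In [1], the Bogoliubov propagator is defined on all of $\mathcal F\otimes\mathcal F$. For a dense set of initial data, its orbits are continuous functions $\chi(t)$ satisfying
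$$
i\partial_t\langle\zeta,\chi(t)\rangle=\langle(L_t+V_0(t))\zeta,\chi(t)\rangle
\qquad\text{for all finite }\zeta\in D(L). \tag{12}
$$
Lemma 2 applies to $A_0$ on $\mathcal F\otimes\mathcal F$ as well. Since $\mathcal G_0$ reduces $A_0$ and its truncations, the resulting propagator extends $\mathcal U_0$, and we keep the same name. We show that every continuous solution of (12) equals $R_t\,\mathcal U_0(t,s)R_s^*\chi(s)$.

The family $P_n(L_t-L+V_0(t))$ is bounded and strongly continuous. Restrict the test vectors in (12) to the range of $P_n\mathbf 1(L\le E)$, apply variation of constants, and let $E\to\infty$. This gives
$$
i\partial_t\,P_ne^{itL}\chi=e^{itL}P_n(L_t-L+V_0(t))\chi .
$$
The operator $R_t^*e^{-itL}=\Gamma(u_t^*e^{it\Delta})\otimes1$ is strongly $C^1$ on each sector. By the product rule, $\xi=R_t^*\chi$ satisfies
$$
i\partial_t\langle\zeta,\xi\rangle=\langle A_0\zeta,\xi\rangle
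$$
for all finite $\zeta$. By integration and density, this holds for all $\zeta\in\mathcal D^1$.

For finite $\zeta$, the function $\mathcal U_0(t,s)\zeta$ is $C^1$ in $\mathcal D^1$. Therefore $\partial_t\langle\mathcal U_0(t,s)\zeta,\xi(t)\rangle=0$, and $\xi(t)=\mathcal U_0(t,s)\xi(s)$, as claimed. The same argument on each reducing subspace of Section 6 identifies $U(t,s)$.
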